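\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title[Sharp bounds on potentials]{Sharp bounds on potentials of weighted designs with reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irreducible finite reflection group we find the best possible lower and upper bounds for the potentials of all weighted spherical codes invariant under the group. The only assumption on the potential function is the sign of one derivative. For the groups $H_3$, $F_4$, $H_4$ and $E_8$ the result strictly improves the universal bounds for weighted designs due to Borodachov, Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova. Under the same assumption we prove that the potential of every regular polytope is largest at the vertices and smallest at the centers of the facets. In particular, this solves the problem of the universal minima of the $600$-cell.
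\end{abstract}

\maketitle

\section{Introduction and survey of earlier results}

Borodachov, Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova \cite{S} bounded the potential of a weighted spherical design from both sides by quadratures of Gauss type. Their bounds are attained only by designs that lie in very few parallel hyperplanes, and several of the most symmetric designs are not of this kind. Keeping their hypothesis on the potential function, we find the optimal bounds for weighted designs invariant under any irreducible finite reflection group (Theorem \ref{main1}). We also locate both extrema of the potential of every regular polytope (Theorem \ref{main2}).

A {\it weighted code} $(C,W)$ consists of distinct points $x_1,\ldots,x_N$ of the unit sphere $\Sp^{n-1}\subset\RR^n$, $n\geq2$, and positive weights $w_1,\ldots,w_N$ with sum $1$. We call $f:[-1,1]\to(-\infty,\infty]$ {\it admissible} if it is continuous in the extended sense, and finite and differentiable on $(-1,1)$. The {\it potential} of $(C,W)$ is
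$$
U_f(x,C;W)=\sum_{i=1}^Nw_if(x\cdot x_i)=\int f\,d\mu_{x,C},\qquad \mu_{x,C}:=\sum_{i=1}^Nw_i\delta_{x\cdot x_i}.
$$
We omit $W$ when the weights are equal. A {\it universal minimum} of $C$ is a point of the sphere that minimizes $U_f(\cdot,C)$ for all absolutely monotone $f$ at once.

Stolarsky \cite{St1,St2} and Nikolov and Rafailov \cite{NR} found the extrema of sums of powers of distances to the vertices of the regular polygon, simplex, cross-polytope and cube. For general $f$ and equal weights, bounds of Gauss type and the codes attaining them appear in \cite{B1,B2,JMAA}. These results cover both extrema for the polygon, simplex and cross-polytope, the minima for the cube and the $24$-cell, and the maxima for the icosahedron. The statement about the maxima for the cube is in essence an inequality of Eaton \cite{E}; see also the footnote in the introduction of \cite{S}.

The minima for the icosahedron, the dodecahedron and the $E_8$ root system were found in \cite{B3,RMI}, assuming that three consecutive derivatives of $f$ are non-negative. The maxima for the $600$-cell were found in \cite[Theorem 5.1]{JMAA} for $f$ absolutely monotone of order $16$. In all these cases we show that one derivative suffices. The universal minima of the $600$-cell are posed as an open problem in \cite[Section 1]{S}, and the pair formed by the $600$-cell and the $120$-cell is absent from the later list of known universal polar dual pairs in \cite{Pairs}. We have not found the extrema for the $120$-cell, or the maxima for the dodecahedron and the $24$-cell, in the literature.

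The works on general potentials rely on Hermite interpolation. For the $600$-cell and the $120$-cell we argue differently, and reduce to the truncated powers $(t-a)_+^{11}$. For most values of $a$ their potentials are dominated by a single spherical harmonic of degree $12$, which we control by a differential identity. For the remaining values of $a$ only a few vertices matter.

Section \ref{s2} introduces the invariant designs and their quadratures, and Section \ref{s3} gives two ways to compare quadratures. The main theorems are stated in Section \ref{s4} and reduced there to five propositions, which are proved in Sections \ref{s5}--\ref{s8}. Examples follow in Section \ref{s9}. Estimates for Gegenbauer polynomials are deferred to the Appendix. All decimal constants come from evaluating explicit expressions, and in inequalities they are rounded in the safe direction.

\section{Invariant designs and their quadratures}\label{s2}

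Let $P_j^{(n)}$ be the Gegenbauer polynomials for the weight $(1-t^2)^{(n-3)/2}$, normalized by $P_j^{(n)}(1)=1$. A weighted code is a {\it $(d-1)$-design} if $\int P_j^{(n)}d\mu_{x,C}=0$ for all $x$ and $1\leq j<d$. Each $\mu_{x,C}$ is then a quadrature for the normalized weight, exact in degrees below $d$.

Two such quadratures $\lambda_-$ and $\lambda_+$ are classical. For even $d$, $\lambda_-$ is the Gauss rule, with $d/2$ nodes, and $\lambda_+$ is the Lobatto rule, with $d/2+1$ nodes including $\pm1$. For odd $d$, $\lambda_\pm$ is the Radau rule, with $(d+1)/2$ nodes including $\pm1$, respectively. These properties determine $\lambda_\pm$.

\begin{theorem}[{\cite[Theorems 5.2 and 5.3]{S}}]\label{source}
Let $(C,W)$ be a $(d-1)$-design, $d\geq3$, and let $f$ be admissible with $f^{(d)}\geq0$ on $(-1,1)$. Then
$$
\int f\,d\lambda_-\leq U_f(x,C;W)\leq\int f\,d\lambda_+,\qquad x\in\Sp^{n-1},
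$$
where $f$ is assumed finite in the upper bound. If $f^{(d)}>0$, equality requires $\mu_{x,C}=\lambda_-$ or $\mu_{x,C}=\lambda_+$, respectively.
\end{theorem}

Placing designs of lower dimension on the parallels given by the nodes of $\lambda_\pm$ produces weighted designs that attain these bounds. Any improvement must therefore use more than the strength of the design.

Let $G$ be an irreducible finite reflection group in $\RR^n$; for standard facts on these groups and on regular polytopes we refer to \cite{Cox,H}. Let $d$ be the second smallest of the degrees of $G$. There are no invariant harmonics of degrees $1,\ldots,d-1$. Hence every {\it $G$-invariant} weighted code, meaning one whose points and weights are preserved by $G$, is a $(d-1)$-design.

To each $G$ we attach two invariant codes $X$ and $X^*$, and put
$$
\mu_-:=\mu_{z,X}\quad(z\in X^*),\qquad \mu_+:=\mu_{v,X}\quad(v\in X).
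$$
These measures do not depend on the choice of $z$ and $v$. In the table $m\geq 3$, and all vectors are scaled to unit length.

\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|l|l|l|l}
$G$&$d$&$X$&$X^*$&nodes of $\mu_-$&nodes of $\mu_+$\\ \hline
$I_2(m)$&$m$&$m$-gon&dual $m$-gon&$\cos\frac{(2k+1)\pi}m$&$\cos\frac{2k\pi}m$\\
$A_n$&3&simplex&$-X$&$-1,\frac1n$&$-\frac1n,1$\\
$B_n,D_n$&4&cross-polytope&cube&$\pm\frac1{\sqrt n}$&$0,\pm1$\\
$E_6$&5&27 weights&$-X$&$-1,-\frac14,\frac12$&$-\frac12,\frac14,1$\\
$E_7$&6&56 weights&126 roots&$0,\pm\frac1{\sqrt3}$&$\pm\frac13,\pm1$\\
$E_8$&8&240 roots&second layer&$0,\pm\frac1{\sqrt8},\pm\frac1{\sqrt2}$&$0,\pm\frac12,\pm1$\\
$F_4$&6&24-cell&dual 24-cell&$0,\pm\frac1{\sqrt2}$&$0,\pm\frac12,\pm1$\\
$H_3$&6&icosahedron&dodecahedron&$\pm\big(\frac{5\pm2\sqrt5}{15}\big)^{1/2}$&$\pm\frac1{\sqrt5},\pm1$\\
$H_4$&12&600-cell&120-cell&see \eqref{nodes}&$0,\pm\frac1{2\tau},\pm\frac12,\pm\frac\tau2,\pm1$
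\end{tabular}
\end{center}

Here $\tau=(1+\sqrt5)/2$. For $H_4$ the nodes $t$ of $\mu_-$ and their weights are
\begin{equation}\label{nodes}
\begin{array}{c|cccccccc}
\sqrt8\,t&\pm\tau^2&\pm\sqrt5&\pm2&\pm\tau&\pm1&\pm\tau^{-1}&\pm\tau^{-2}&0\\ \hline
120\,\mu_-\{t\}&4&4&6&12&12&12&4&12
\end{array}
\end{equation}
Counting nodes shows that $\mu_-=\lambda_-$ except for $H_3$, $E_8$ and $H_4$, and that $\mu_+=\lambda_+$ except for $F_4$ and $H_4$.

\section{Comparison of quadratures}\label{s3}

We use Peano kernels and the counting of sign changes, as in \cite{KS}. Put $\phi_a(t):=(t-a)_+^{d-1}$. In this section $\mu$ and $\mu'$ are finitely supported probability measures on $[-1,1]$ with the same moments of orders below $d$. The function
$$
K(a):=\int\phi_a\,d(\mu'-\mu)
$$
vanishes outside $(-1,1)$. We write $\mu\preceq\mu'$ if $K\geq0$. If $d$ is even and both measures are symmetric about $0$, then $K$ is even, because $\phi_{-a}(t)=(t+a)^{d-1}+\phi_a(-t)$.

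\begin{lemma}\label{peano}
If $\mu\preceq\mu'$ and $f$ is admissible with $f^{(d)}\geq0$ on $(-1,1)$, then $\int f\,d\mu\leq\int f\,d\mu'$. The inequality is strict if $f^{(d)}>0$, $\mu\neq\mu'$ and $\int f\,d\mu<\infty$. Conversely, if the inequality holds for all $f\in C^\infty(\RR)$ with $f^{(d)}>0$, then $\mu\preceq\mu'$.
\end{lemma}

\begin{proof}
The function $f^{(d-1)}$ is monotone and everywhere differentiable on $(-1,1)$, so it is locally absolutely continuous. For $0<r<1$, Taylor's formula gives
$$
\int f(rt)\,d(\mu'-\mu)(t)=\frac{r^{d-1}}{(d-1)!}\int_{-r}^rf^{(d)}(b)K(b/r)\,db.
$$
Let $r\to1$ and apply Fatou's lemma. Since $K\not\equiv0$ when $\mu\neq\mu'$, the first two claims follow. For the converse take $r=1$ and let $f^{(d)}$ concentrate at a point.
\end{proof}

\begin{lemma}\label{signs}
Let $d\geq4$ be even, let $\mu$ and $\mu'$ be symmetric, and let $\int|t|^{d-1}d\mu\leq\int|t|^{d-1}d\mu'$. If $\mu$ has at most $d/2+1$ atoms, or $\mu'$ has at most $d/2$ atoms in $(-1,1)$, then $\mu\preceq\mu'$.
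\end{lemma}

\begin{proof}
The function $K$ is even and $K(0)\geq0$. If $K$ is negative somewhere, then $K'$ takes the signs $-,+,-,+$ at four increasing points. As $K$ has compact support, each differentiation lengthens such an alternating sequence by one and preserves its first sign. So the step function $K^{(d-1)}$ takes $d+2$ alternating signs. Its jumps are $(d-1)!$ times the masses of $\mu'-\mu$, and they contain an alternating sequence $-,+,\ldots,+,-$ of length $d+3$. Thus $\mu$ has at least $d/2+2$ atoms, and $\mu'$ has at least $d/2+1$ atoms in $(-1,1)$, contrary to the hypothesis.
\end{proof}

\section{Sharp universal bounds on potentials}\label{s4}

Our first main result gives the optimal form of Theorem \ref{source} for invariant designs.

\begin{theorem}\label{main1}
Let $G$ be an irreducible finite reflection group in $\RR^n$, $n\geq2$, with $d$ and $\mu_\pm$ as in Section \ref{s2}. Let $(C,W)$ be a $G$-invariant weighted code, and let $f$ be admissible with $f^{(d)}\geq0$ on $(-1,1)$. Then
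\begin{equation}\label{mainineq}
\int f\,d\mu_-\leq U_f(x,C;W)\leq\int f\,d\mu_+,\qquad x\in\Sp^{n-1}.
\end{equation}
The code $X$ attains the lower bound at the points of $X^*$ and the upper bound at its own points.

Suppose that $f^{(d)}>0$ on $(-1,1)$. Then the lower bound is attained only if $\mu_{x,C}=\mu_-$, and it is strictly larger than that of Theorem \ref{source} for $H_3$, $E_8$ and $H_4$. If $f$ is also finite, the upper bound is attained only if $\mu_{x,C}=\mu_+$, and it is strictly smaller than that of Theorem \ref{source} for $F_4$ and $H_4$.
\end{theorem}

The second main result concerns individual polytopes. Centers of faces are always understood to be projected radially to the sphere.

\begin{theorem}\label{main2}
Let $C\subset\Sp^{n-1}$, $n\geq2$, be the vertex set of a convex regular $n$-polytope, and let $d$ correspond to its symmetry group. If $f$ is admissible and $f^{(d)}\geq0$ on $(-1,1)$, then $U_f(\cdot,C)$ attains its minimum over $\Sp^{n-1}$ at the centers of the facets and its maximum at the vertices. If $f^{(d)}>0$, there are no other points of minimum and, for finite $f$, no other points of maximum.
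\end{theorem}

\begin{corollary}
The universal minima of the $600$-cell are exactly the vertices of the dual $120$-cell, and vice versa. The two codes form a universal polar dual pair in the sense of \cite{Pairs}.
\end{corollary}

\begin{remark}
Non-negativity of all the other derivatives cannot replace that of $f^{(d)}$. Indeed, for large $M$ the function $M(2+t)^{d-1}-t^d$ has all its other derivatives non-negative on $[-1,1]$, and it interchanges the minima and the maxima.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{peano} it suffices to show that $\mu_-\preceq\mu_{x,C}\preceq\mu_+$. The comparison with Theorem \ref{source} follows from the equality case of that theorem, applied to $X$.

Whenever $\mu_\pm=\lambda_\pm$, the required relation follows from Theorem \ref{source}. The lower bounds for $H_3$ and $E_8$ are Proposition \ref{H3E8}. For $F_4$ and $H_4$, identify $\Sp^3$ with the unit quaternions, so that $X$ is the binary tetrahedral or binary icosahedral group. Then $G$ contains the right multiplications by elements of $X$. Hence $(C,W)$ is a weighted union of cosets $yX$, and $\mu_{x,C}$ is a convex combination of the measures $\mu_{y^{-1}x,X}$. It remains to treat $C=X$, which is done in Propositions \ref{F4} and \ref{600}.
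\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The vertices and the facet centers are the orbits $X$ and $X^*$, in some order. For $v\in X$ and $z\in X^*$, both $\mu_{z,X}$ and $\mu_{v,X^*}$ are the distribution of $v\cdot gz$ with $g$ uniform in $G$. So Theorem \ref{main1} gives all the minima. It also gives the maxima when $C$ is congruent to $X$. The remaining polytopes are the cube, the dodecahedron and the $120$-cell. For these, Propositions \ref{cube} and \ref{120} show that $\mu_{x,C}\preceq\mu_{z,C}$ for every vertex $z$, and Lemma \ref{peano} applies.

If $f^{(d)}>0$, Lemma \ref{peano} shows that any point of extremum $x$ has the same measure $\mu_{x,C}$ as a vertex or a facet center, respectively. It therefore has the same distance to $C$. This distance vanishes only at the vertices and is largest only at the facet centers.
\end{proof}

\section{The groups $H_3$, $E_8$ and $F_4$}\label{s5}

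In these cases Lemma \ref{signs} leaves only the function $|t|^{d-1}$ to be checked. For the lower bounds we use the polynomial space of \cite{B3,RMI}, in which degree $d$ is skipped.

\begin{proposition}\label{H3E8}
If $G$ is $H_3$ or $E_8$, then $\mu_-\preceq\mu_{x,C}$ for every $G$-invariant weighted code and every $x$.
\end{proposition}

\begin{proof}
Both groups contain $-I$, and $\mu_-$ has $d/2+1$ atoms. Neither group has an invariant harmonic of degree $d+2$. By Lemma \ref{signs} it is enough to find a minorant of $|t|^{d-1}$ that is exact at the nodes of $\mu_-$ and lies in the span of $P_{d+2}^{(n)}$ and the polynomials of degree below $d$.

Put $s=t^2$, and let $\epsilon=0$ for $H_3$ and $\epsilon=1$ for $E_8$. Then $|t|^{d-1}=s^\epsilon s^{5/2}$, and $P^{(n)}_{d+2}$ is proportional to $s^{4+\epsilon}-bs^{3+\epsilon}+\cdots$, with $b=28/15$ and $b=15/8$, respectively. Let $p,q$ be the positive nodes of $\mu_-$, so that $p^2+q^2$ is $2/3$ or $5/8$. The number $\beta:=b-2(p^2+q^2)$ is $8/15$ or $5/8$. In both cases $0<\beta\leq p^2+q^2$.

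Let $Q$ be the cubic Hermite interpolant of $s^{5/2}$ at $p^2,p^2,q^2,q^2$, and let $\Pi(s)=(s-p^2)^2(s-q^2)^2$. The divided differences of $s^{5/2}$ and $s^{3/2}$ at these four nodes are, respectively,
$$
\alpha=\frac{p^2+3pq+q^2}{2(p+q)^3}\qquad\text{and}\qquad-\alpha'=-\frac1{2(p+q)^3}.
$$
The fifth derivative of $s^{5/2}$ is positive, so $(s^{5/2}-Q)/\Pi$ increases on $[0,1]$. Its value at $0$ is $-\alpha'$. Since $\alpha/\beta\geq\alpha'$, we get
$$
|t|^{d-1}\geq s^\epsilon\Big(Q(s)-\frac\alpha\beta\Pi(s)\Big)=-\frac\alpha\beta\big(s^{4+\epsilon}-bs^{3+\epsilon}+\cdots\big),
$$
with equality at the nodes of $\mu_-$. This is the required minorant.
\end{proof}

\begin{proposition}\label{F4}
If $X$ is the $24$-cell, then $\mu_{x,X}\preceq\mu_+$ for every $x$.
\end{proposition}

\begin{proof}
We first show that every $x=(x_1,\ldots,x_4)\in\Sp^3$ satisfies
\begin{equation}\label{basis}
6\sum|x_i|^5\leq7\sum x_i^4-1.
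\end{equation}
Choose $p\geq q\geq0$ with $p^2+3q^2=1$ and $p^4+3q^4=\sum x_i^4$. The Cauchy--Schwarz inequality gives $x_i^2\leq p^2$. On $[0,p^2]$ the function $s^{5/2}$ lies below its quadratic interpolant at $q^2,q^2,p^2$, and so $\sum|x_i|^5\leq p^5+3q^5$. Using $q^5\leq q^4(q^2+1/4)$ and $q^2=(1-p^2)/3$, we obtain
$$
7(p^4+3q^4)-1-6(p^5+3q^5)\geq\tfrac16(2p-1)^2(1-p)(1+5p+7p^2-p^3)\geq0.
$$
This proves \eqref{basis}.

Up to signs, $X$ is a union of three orthonormal bases, and $\sum(x\cdot v)^4=3/2$ over these twelve vectors. Summing \eqref{basis} over the three bases gives $\sum|x\cdot v|^5\leq5/4$, which is the value at a vertex. Now apply Lemma \ref{signs}.
\end{proof}

\section{Rotations, the cube and the dodecahedron}\label{s6}

Let $\xi$ be uniformly distributed on the simplex $\{\xi\in\RR^m:\xi_l\geq0,\ \sum\xi_l=1\}$, and put
$$
T=T_\psi:=\sum_{l=1}^m\xi_l\cos(\psi+2\pi l/m).
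$$
Note that $\EE T=0$.

\begin{lemma}\label{rot}
For $m\geq3$, $B>0$ and $f\in C^m(\RR)$,
$$
\frac d{d\psi}\sum_{l=1}^mf\big(h+B\cos(\psi+2\pi l/m)\big)=-\frac{mB^m\sin m\psi}{2^{m-1}(m-1)!}\,\EE f^{(m)}(h+BT).
$$
\end{lemma}

\begin{proof}
Let $t_l$ be the arguments of $f$ on the left. The polynomial $\Pi(t)=\prod(t-t_l)$ is the sum of a polynomial independent of $\psi$ and the constant $-2^{1-m}B^m\cos m\psi$. Hence $\Pi'(t_l)\,dt_l/d\psi=-2^{1-m}mB^m\sin m\psi$. For distinct $t_l$, the sum $\sum f'(t_l)/\Pi'(t_l)$ is a divided difference, and the Hermite--Genocchi formula gives the result. The general case follows by continuity.
\end{proof}

\begin{lemma}\label{pent}
Let $m=5$ and $\kappa:=1-\cos(\pi/5)=1/(2\tau^2)$. Then $\EE g(-T)\leq\EE g(T+\kappa)$ for every non-decreasing $g\in C^1(\RR)$.
\end{lemma}

\begin{proof}
We may assume $0\leq\psi\leq\pi/5$. Let $c_1\geq\cdots\geq c_5$ be the five cosines. Then $c_3=\cos(\psi+2\pi/5)$ and
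$$
|c_3|\leq1/(2\tau),\qquad c_1+c_5=c_3/\tau,\qquad c_2+c_4=-\tau c_3.
$$
Move a vector $b$ linearly from $(-c_{6-l})_l$ to $(c_l+\kappa)_l$. Its entries remain in decreasing order. The derivative of $\EE g(\xi\cdot b)$ along this path is
\begin{equation}\label{path}
\kappa\sum M_l+c_3\big(\tau^{-1}(M_1+M_5)-\tau(M_2+M_4)+2M_3\big),
\end{equation}
where $M_l:=\EE[\xi_l\,g'(\xi\cdot b)]\geq0$.

We claim that $M_l\leq M_{l-1}+M_{l+1}$ for $l=2,3,4$. Write $b_l=\theta b_{l-1}+(1-\theta)b_{l+1}$ with $0\leq\theta\leq1$, and cut the simplex into chords parallel to $\theta e_{l-1}-e_l+(1-\theta)e_{l+1}$. On each chord $\xi\cdot b$ and $\xi_{l-1}+\xi_l+\xi_{l+1}$ are constant, and $\xi_l$ vanishes at one end. So the mean of $\xi_l$ on the chord is at most that of $\xi_{l-1}+\xi_{l+1}$. This proves the claim.

For fixed $M_l$, the expression \eqref{path} is affine in $c_3$. At $c_3=-1/(2\tau)$ it is at least $0.69(M_2+M_4)-0.43M_3$. At $c_3=1/(2\tau)$ it is at least $0.38(M_1+M_5)-0.31(M_2+M_4)+0.8M_3$. By the claim, both quantities are non-negative.
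\end{proof}

We apply these lemmas as follows. Rotate $x$ in a fixed plane. Let $\psi$ be its azimuth and $y>0$ the length of its projection to that plane. Consider regular pentagons that are orbits of the rotation through $2\pi/5$. Call such a pentagon {\it aligned} if its azimuths are even multiples of $\pi/5$, and {\it opposite} if they are odd multiples.

Take an aligned and an opposite pentagon of the same radius $\rho$. Let $h_+$ and $h_-$ be the dot products of $x$ with their centers. Put $B=\rho y$, and call $\gamma:=h_+-h_--\kappa B$ the {\it gap} of the pair. If $f^{(6)}\geq0$, the two lemmas show that the $\psi$-derivative of $\sum f(x\cdot u)$, taken over the ten vertices, equals $-M\sin5\psi$, where
\begin{equation}\label{pair}
M\geq\frac{5B^5}{384}\,\EE\big[f^{(5)}(h_++BT)-f^{(5)}(h_+-\gamma+BT)\big].
\end{equation}
In particular, $M\geq0$ when the gap is non-negative.

\begin{proposition}\label{cube}
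If $C$ is a cube or the dodecahedron, then $\mu_{x,C}\preceq\mu_{z,C}$ for every $x$ and every $z\in C$.
\end{proposition}

\begin{proof}
Let $f\in C^\infty(\RR)$ satisfy $f^{(d)}>0$, and let $x$ maximize $U_f(\cdot,C)$. By Lemma \ref{peano} it suffices to show that $x\in C$. For the cube, Lemma \ref{rot} with $m=4$, applied in each coordinate plane, shows that all coordinates of $x$ have the same modulus.

For the dodecahedron, let $A_1$ and $A_2$ be the centers of two adjacent faces. Let $e$ be the midpoint and $z$ an endpoint of their common edge. We may assume that $x$ lies in the spherical triangle $A_1ez$. For $A=A_1$ or $A_2$, rotate about the axis $A$, measure $\psi$ from $z$, and put $x_A=x\cdot A$. We have $y\leq2x_A$ at the three vertices of the triangle, and hence throughout it.

The dodecahedron consists of two aligned pentagons above the equator and their antipodes, which are opposite. The ratios of height to radius for the upper two are $\kappa$ and $\tau^2/2$. If $y>0$, the two gaps $\kappa\rho(2x_A-y)$ and $\rho(\tau^2x_A-\kappa y)$ are therefore non-negative and positive, respectively. By \eqref{pair}, at a maximum either $y=0$ or $\psi\in\frac{2\pi}5\mathbb Z$.

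For $A=A_1$ this places $x$ on the side $A_1z$. Along this side the azimuth about $A_2$ changes strictly monotonically from $\pm\pi/5$ to $0$. Hence $x=z$.
\end{proof}

\section{The $600$-cell}\label{s7}

In this section and the next, $G=H_4$, $d=12$, and $X\subset\Sp^3$ is the binary icosahedral group, with identity element $\omega$. The Voronoi cell $D$ of $\omega$ is a spherical dodecahedron with inradius $\pi/10$ and vertices in $X^*$. A fundamental domain for $G$ is the tetrahedron $F$ spanned by $\omega$, a face center $p_2$ of $D$, the midpoint $p_3$ of an edge of that face, and an endpoint $z$ of that edge. The stabilizers of these four points fix no non-zero tangent vector, so the four points are critical for every smooth invariant function.

Put $\chi_j=(j+1)P_j^{(4)}$, $Z_j=U_{\chi_j}(\cdot,X)$ and $Z=Z_{12}$. The function $Z_j$ is $G$-invariant, and $\Delta Z_j=-j(j+2)Z_j$ on $\Sp^3$. Since $x\mapsto\chi_j(x\cdot\omega)$ is an irreducible character of $SU(2)$, $Z_j(x)$ is the trace of a unitary operator composed with the projection onto the $X$-fixed vectors. Thus $|Z_j|\leq Z_j(\omega)=m_j$, where by Klein's classical formula
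$$
\sum_jm_jt^j=\frac{1+t^{30}}{(1-t^{12})(1-t^{20})}=1+t^{12}+t^{20}+t^{24}+t^{30}+t^{32}+t^{36}+t^{40}+\cdots.
$$
In particular $m_j\leq1+j/60$.

The degrees of $G$ are $2,12,20,30$. So for $j<60$ every invariant harmonic of degree $j$ is a multiple of $Z_j$, and $Z_{12},Z_{20},Z_{30}$ generate the invariant polynomials on the sphere. From \eqref{nodes} we compute
\begin{equation}\label{values}
Z(z)=-\tfrac5{16},\quad Z_{20}(z)=\tfrac{31}{64},\quad Z_{24}(z)=-\tfrac{263}{1024},\quad |Z_{30}(z)|,|Z_{32}(z)|<\tfrac58;
\end{equation}
the last two values are $-0.6105\ldots$ and $0.6140\ldots$.

Write $w=Z+\frac5{16}$, $\bar w=1-Z$ and $\Gamma=|\nabla Z|^2$. Let $H$ be the Hessian of $Z$ on the sphere and $H^0$ its traceless part.

\begin{lemma}\label{ident}
On $\Sp^3$ we have
\begin{equation}\label{bochner}
|H^0|^2+198\,\Gamma=16896\,w\bar w.
\end{equation}
Consequently $w\geq0$ and $\bar w\geq0$, and
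\begin{gather}
-5.08w\leq Z_{20}-Z_{20}(z)\leq0.4w,\qquad-1.8w\leq Z_{24}-Z_{24}(z)\leq5.26w,\label{r1}\\
0\leq1-Z_{20}\leq4.4\bar w,\qquad0\leq1-Z_{24}\leq9.5\bar w.\label{r2}
\end{gather}
\end{lemma}

\begin{proof}
The invariant $Z^2$ is a linear combination of $1,Z,Z_{20},Z_{24}$. Its mean is $1/13$, by Schur orthogonality. Its values at $\omega$ and $z$, together with its Laplacian $-336$ at $\omega$, determine the other coefficients:
\begin{equation}\label{square}
Z^2=\tfrac1{13}+\tfrac{121}{323}Z+\tfrac{147}{391}Z_{20}+\tfrac{980}{5681}Z_{24}.
\end{equation}
Apply $\Delta$, use $\Delta Z^2=2\Gamma-336Z^2$, and eliminate $Z_{24}$. The result is
\begin{equation}\label{z20}
588Z_{20}=17\Gamma+2448Z^2-1452Z-408.
\end{equation}
Applying $\Delta+440$ to \eqref{z20} gives
$$
\Delta\Gamma=-728\Gamma-14976Z^2+23232Z+10560.
$$
On the other hand, Bochner's formula on $\Sp^3$ gives
$$
\tfrac12\Delta\Gamma=|H|^2-168\Gamma+2\Gamma=|H^0|^2+9408Z^2-166\Gamma.
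$$
These two relations yield \eqref{bochner}. Since $w+\bar w=21/16$, it follows that $w,\bar w\geq0$ and $0\leq\Gamma\leq112w-\frac{256}3w^2$.

By \eqref{square} and \eqref{z20},
\begin{align*}
Z_{20}-Z_{20}(z)&=\tfrac1{588}(17\Gamma+2448w^2-2982w),\\
Z_{24}-Z_{24}(z)&=\tfrac{13}{7840}(3171w-1976w^2-38\Gamma).
\end{align*}
The bounds on $\Gamma$ and $w$ now give \eqref{r1}. Finally, \eqref{square} shows that
$$
\tfrac{147}{391}(1-Z_{20})+\tfrac{980}{5681}(1-Z_{24})\leq\big(2-\tfrac{121}{323}\big)\bar w.
$$
Both terms on the left are non-negative, and \eqref{r2} follows.
\end{proof}

\begin{lemma}\label{crit}
The local minima of $Z$ are the points of $X^*$, and its local maxima are the points of $X$.
\end{lemma}

\begin{proof}
At a critical point $x\in F$ of $Z$ we have $\nabla\Gamma=0$, and so $\nabla Z_{20}=0$ by \eqref{z20}. The gradients of invariant polynomials at $x$ therefore span at most a line. Every tangent vector fixed by the stabilizer of $x$ is such a gradient, as one sees by averaging a polynomial with prescribed gradients on the orbit of $x$. Hence $x$ lies on an edge of $F$.

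Up to the action of $G$, the six edges make up three arcs $0\leq\theta\leq\pi/k$. They start at $\omega$ and run along the one-parameter subgroups through elements of $X$ of order $k$:
$$
k=10:\ \omega,p_2;\qquad k=6:\ \omega,z,p_3;\qquad k=4:\ \omega,p_3,p_2,z.
$$
Here we list, in order, the vertices of $F$ whose images lie on the arc.

On each arc $Z$ is a polynomial in $\cos k\theta$, of degree at most $1$, $2$ and $3$, respectively. It is not constant, because $H=-56\,\mathrm{Id}$ at $\omega$ by \eqref{bochner}. The listed interior points are critical, so they exhaust the zeros of the derivative of this polynomial, and these zeros are simple. Thus there are no further critical points, and along each arc the listed points are alternately strict maxima and strict minima. Each of $p_2$ and $p_3$ occurs in both roles, so neither is a local extremum on the sphere.
\end{proof}

\begin{lemma}\label{growth}
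Let $Y$ be a $G$-invariant polynomial of degree at most $j$, and put $L_j=\max(j^2/10,100)$. Then, on $\Sp^3$,
$$
|Y-Y(z)|\leq L_j\|Y\|_\infty\,w,\qquad|Y-Y(\omega)|\leq L_j\|Y\|_\infty\,\bar w.
$$
\end{lemma}

\begin{proof}
Consider a geodesic with arc length $s$ and unit tangent $e$, starting at a point of $X^*$. By \eqref{bochner}, $H^0(e,e)^2\leq\frac23|H^0|^2\leq14784w$. Hence
\begin{equation}\label{ode}
w''=-56Z+H^0(e,e)\geq17.5-56w-122\sqrt w,\qquad w(0)=w'(0)=0.
\end{equation}
As long as $w'\geq0$ and $w\leq1/50$, we may multiply by $w'$ and integrate, which gives $w'^2\geq35w(1-5\sqrt w)$. So $w$ increases until it crosses the level $1/50$ transversally. Up to that moment, a second integration gives
$$
s\leq\frac{4\sqrt w}{\sqrt{35}\,\big(1+\sqrt{1-5\sqrt w}\big)}\leq\sqrt{w/5}.
$$
These geodesic segments fill the component of $\{w<1/50\}$ that contains their starting point. By Lemma \ref{crit}, every component contains a point of $X^*$. Therefore $w(x)\geq\min(5s^2,1/50)$ for all $x$, where $s$ is now the distance from $x$ to $X^*$.

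The points of $X^*$ are critical for $Y$. Bernstein's inequality on great circles thus gives $|Y(x)-Y(z)|\leq\|Y\|_\infty\min(j^2s^2/2,2)$, and the first estimate follows. On geodesics starting in $X$, the function $\bar w$ satisfies \eqref{ode}, even with $56$ in place of $17.5$. The same argument proves the second estimate.
\end{proof}

For $0\leq a<1$ put
$$
V_a(x)=\sum_{v\in X}\phi_a(x\cdot v),\qquad R_j=P^{(28)}_{j-12}.
$$
By Rodrigues' formula, $(1-t^2)^{1/2}P_j^{(4)}(t)$ is the twelfth derivative of $(1-t^2)^{25/2}R_j(t)/25!!$ for $j\geq12$. Integrating by parts twelve times, we find that the coefficient of $\chi_j$ in $\phi_a$ is $c_a(j+1)R_j(a)$, where $c_a>0$ does not depend on $j$. The expansion converges uniformly, and so
\begin{equation}\label{expand}
V_a=\mathrm{const}+120\,c_a\sum_{j\geq12}(j+1)R_j(a)Z_j.
\end{equation}

Let
$$
a_0=\sqrt{2/3},\qquad a_1=\sqrt{5/8},\qquad\vartheta_j=(j+1)\,m_jL_j\max_{[0,a_0]}|R_j|.
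$$
The next lemma is proved in the Appendix.

\begin{lemma}\label{geg}
On $[0,a_0]$ we have $-0.006\leq R_{20}\leq0.108$ and $-0.006\leq R_{24}\leq0.017$. On $[0,a_1]$ we have $R_{20}\leq0.072$. Moreover,
$$
\vartheta_{30}+\vartheta_{32}\leq3.49,\qquad\sum_{j\geq36}\vartheta_j\leq0.75.
$$
\end{lemma}

\begin{proposition}\label{600}
For the $600$-cell, $\mu_-\preceq\mu_{x,X}\preceq\mu_+$ for every $x\in\Sp^3$.
\end{proposition}

\begin{proof}
Since $X$ is antipodal, we must show that $V_a(z)\leq V_a(x)\leq V_a(\omega)$ for $0\leq a<1$.

{\it The upper bound.} Let $a\leq a_0$. By \eqref{expand}, \eqref{r2} and Lemmas \ref{growth} and \ref{geg},
$$
\frac{V_a(\omega)-V_a(x)}{120c_a}\geq\big(13-0.006(21\cdot4.4+25\cdot9.5)-4.24\big)\bar w(x)\geq0.
$$
For $a\geq a_0$ we have $V_a(\omega)=\phi_a(1)$, because $a_0>\tau/2$. Each ratio $\phi_a(t)/\phi_a(1)$ is non-increasing in $a$, so the inequality for $a_0$ implies it for all larger $a$.

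{\it The lower bound for $a\leq a_1$.} In the same way, using \eqref{r1},
$$
\frac{V_a(x)-V_a(z)}{120c_a}\geq\big(13-21\cdot0.072\cdot5.08-25\cdot0.006\cdot5.26-4.24\big)w(x)\geq0.
$$

{\it The lower bound for $a\geq a_1$.} Put $h=\tau^2/\sqrt8$. By \eqref{nodes}, $V_a(z)=4\phi_a(h)$, so we may assume $a<h$. By symmetry, let $x=\sum_{i=1}^4\xi_iv_i$ with $\xi_i\geq0$, where $v_1,\ldots,v_4$ are the vertices of the facet with center $z$. Put $t_i=x\cdot v_i$ and
$$
\Theta(\sigma)=\sum_{i=1}^4\big(1+\sigma(t_i-h)\big)_+^{11}.
$$
It suffices to prove that $\Theta(1/(h-a))\geq4$. As $\Theta$ is convex and $\Theta(0)=4$, we need only consider the smallest value, $\sigma=1/(h-a_1)=7.4049\ldots$.

Let $\varepsilon=1-x\cdot z$, so that $0\leq\varepsilon\leq1-h<0.075$. Since the facet is a regular tetrahedron,
\begin{gather*}
\sum(t_i-h)=-4h\varepsilon,\\
\sigma\sum(t_i-h)^2=\sigma\big(4h^2\varepsilon^2+\tfrac43(1-h^2)\varepsilon(2-\varepsilon)\big)\geq\varepsilon(2.82+23.9\varepsilon).
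\end{gather*}
Also $t_i\geq\frac\tau2\sum\xi_l=\tau(1-\varepsilon)/(2h)$. Hence $u_i:=1+\sigma(t_i-h)\geq0.618-6.48\varepsilon>0$. For $u\geq0$,
$$
u^{11}-1-11(u-1)=(u-1)^2\sum_{k=0}^9(10-k)u^k\geq(10+9u)(u-1)^2.
$$
Therefore
$$
\Theta(\sigma)-4\geq\sigma\varepsilon\big[(15.5-58.4\varepsilon)(2.82+23.9\varepsilon)-44h\big].
$$
The product in the brackets is concave in $\varepsilon$ and exceeds $43$ at $\varepsilon=0$ and at $\varepsilon=0.075$. Since $44h<41$, the proof is complete.
\end{proof}

\section{The maximum for the $120$-cell}\label{s8}

\begin{proposition}\label{120}
For the $120$-cell, $\mu_{x,X^*}\preceq\mu_{z,X^*}$ for every $x\in\Sp^3$.
\end{proposition}

\begin{proof}
Put $V_a^*(x)=\sum_{u\in X^*}\phi_a(x\cdot u)$. We must show that $z$ maximizes $V_a^*$ for $0\leq a<1$.

\smallskip
{\it Step 1: the range $a\leq a_0$.} Let $Y_j=U_{\chi_j}(\cdot,X^*)$. The set $X^*$ is a union of cosets of $X$, so $|Y_j|\leq m_j$. For $j<60$, comparing values at $\omega$ gives $Y_j=Z_j(z)Z_j$. The expansion \eqref{expand} holds for $V_a^*$ with $600$ and $Y_j$ in place of $120$ and $Z_j$. By \eqref{values}, \eqref{r1} and Lemmas \ref{growth} and \ref{geg}, the difference $(V_a^*(z)-V_a^*(x))/(600c_a)$ is at least $w(x)$ times
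$$
13\cdot\tfrac5{16}-21\cdot\tfrac{31}{64}\cdot0.108\cdot0.4-25\cdot\tfrac{263}{1024}\cdot0.006\cdot5.26-\tfrac58\cdot3.49-0.75>0.4.
$$
From now on $a\geq a_0$.

\smallskip
{\it Step 2: only $70$ vertices contribute on $D$.} By \eqref{nodes}, the points of $X^*$ nearest to $\omega$ form shells $S_1,\ldots,S_4$ of sizes $20,20,30,60$, on which $\sqrt8\,u\cdot\omega=\tau^2,\sqrt5,2,\tau$. Seen from $\omega$, the points of $S_1$ and $S_2$ lie in the directions of the vertices of $D$. Those of $S_3$ lie in the directions of its edge midpoints. All points outside these four shells are more than $45^\circ$ away from $D$.

The cell $D$ is given by the inequalities $x\cdot n_A\leq0$, where $n_A=A-\omega\tan\frac\pi{10}$ and $A\perp\omega$ runs over the twelve unit vectors pointing to its face centers. The points of $S_4$ are the vertices of the far faces of the twelve adjacent cells. Each has the form
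$$
u=\sqrt{2/3}\,p+\alpha n_A+\alpha'n_{A'},\qquad\alpha=0.5012\ldots,\quad\alpha'=0.0856\ldots,
$$
where $p$ is the midpoint of the edge of $D$ common to two faces $A$ and $A'$. Hence $x\cdot u\leq a_0$ on $D$.

Let $V^\circ$ be the part of the sum $V_a^*$ that comes from $S_1\cup S_2\cup S_3$. We have shown that $V^\circ=V_a^*$ on $D$, and clearly $V^\circ\leq V_a^*$ everywhere. Choose a maximizer $x\in F$ of $V_a^*$. It also maximizes $V^\circ$ on the whole sphere. Since $V_a^*(x)>0$ and $z$ is a nearest vertex to $x$, we have $x\cdot z>a$.

\smallskip
{\it Step 3: the maximizer lies on the edge $\omega z$ of $F$.} Let $A_1$ and $A_2$ point to the centers of the two faces of $D$ that contain $p_3$, the first of these centers being $p_2$. For $A=A_1$ or $A_2$, rotate $x$ in the plane orthogonal to $\omega$ and $A$, and measure $\psi$ from $z$. Put $x_0=x\cdot\omega$ and $x_A=x\cdot A$, so that $x_0^2+x_A^2+y^2=1$. These three quantities do not change under the rotation. The inequalities
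\begin{equation}\label{cone}
y\leq2x_A,\qquad x_A\leq0.325x_0,\qquad y\leq0.2907x_0
\end{equation}
hold at the four vertices of $F$, and hence on $F$. We claim that if $y>0$, then $\psi\in\frac{2\pi}5\mathbb Z$.

The $70$ points form twelve pentagons and one regular decagon. The table gives the radii of the pentagons and the coordinates $(u_0,u_A)$ of their centers, to five decimals.
\begin{center}\small
\begin{tabular}{c|c|c|c}
row&$\rho$&aligned&opposite\\ \hline
1&$0.22975$&$(0.92561,\ 0.30075)$&$(0.92561,\,-0.30075)$\\
2&$0.37175$&$(0.92561,\ \kappa\rho)$&$(0.92561,\,-\kappa\rho)$\\
3&$0.60150$&$(0.79057,\ \kappa\rho)$&$(0.79057,\,-\kappa\rho)$\\
4&$0.60150$&$(0.70711,\ 0.37175)$&$(0.70711,\,-0.37175)$\\
5&$0.37175$&$(0.79057,\ 0.48662)$&$(0.70711,\ 0.60150)$\\
6&$0.37175$&$(0.70711,\,-0.60150)$&$(0.79057,\,-0.48662)$
\end{tabular}
\end{center}

Write $dV^\circ/d\psi=-M\sin5\psi$. By \eqref{cone}, the gaps in rows 1--5 are non-negative, so these rows contribute non-negatively to $M$. In row 6, the aligned pentagon contributes non-negatively by Lemma \ref{rot}. The opposite one contributes nothing, because its dot products with $x$ are at most $0.7906x_0+0.1285y<a_0$.

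In row 1 the gap satisfies $\gamma\geq0.2568y>0$, and the aligned pentagon contains $z$. Since $x\cdot z>a$, formula \eqref{pair} shows that the contribution $M_1$ of this row is strictly positive near $x$.

It remains to consider the decagon. It has center $\omega/\sqrt2$, radius $1/\sqrt2$, and azimuths at the odd multiples of $\pi/10$. By \eqref{cone}, $x_0^2+\frac54y^2\leq1$ and $y\leq0.2907x_0$. So its dot products with $x$ are at most $(x_0+y)/\sqrt2\leq0.868$. If it contributes at all, then $y>\sqrt2a_0-1>0.1547$, and $\delta:=0.868-a$ satisfies $0<\delta\leq0.334y$. Its contribution $\Xi(\psi)$ to $V^\circ$ then obeys
$$
|\Xi''|\leq275y^2\delta^9+78y\delta^{10}\leq302y^2\delta^9.
$$
As $\Xi'$ vanishes on $\frac\pi5\mathbb Z$, it follows that $|\Xi'|\leq95y^2\delta^9|\sin5\psi|$.

We compare this with row 1. There $0.92\leq h_+\leq0.9733$; the lower bound is checked at the vertices of $F$. So $\eta:=h_+-a$ satisfies $2\delta\leq\eta\leq0.157\leq4\gamma$. The function $s_+^6-(s-\gamma)_+^6$ is convex, and \eqref{pair} together with Jensen's inequality gives
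$$
M_1\geq721(0.2297y)^5\big(1-(3/4)^6\big)\eta^6\geq24y^5\delta^6\geq600y^2\delta^9.
$$
Thus row 1 outweighs the decagon.

In all cases $M\geq0$ on the whole circle and $M>0$ near $x$, which proves the claim. As in the proof of Proposition \ref{cube}, using the claim first for $A_1$ and then for $A_2$ places $x$ on the edge $\omega z$.

\smallskip
{\it Step 4: the edge $\omega z$.} Let $x(s)$ be the point of this edge at distance $s$ from $z$, and write
$$
V_a^*(x(s))=\phi_a(\cos s)+\Sigma(s).
$$
Then $\Sigma'(0)=0$. Consider a vertex $u$ at distance $R$ from $\omega$ whose direction makes the angle $\beta$ with that of $z$. The function $t(s)=x(s)\cdot u$ satisfies $t''=-t$ and $t'^2=\varrho^2-t^2$, where $\varrho^2=\cos^2R+\sin^2R\cos^2\beta$. Hence
$$
\frac{d^2}{ds^2}\phi_a(t)\leq\phi_a''(t)(\varrho^2-t^2).
$$
Vertices of $S_2$ with $\cos\beta\leq1/3$, and vertices of $S_3$ with $\cos\beta\leq1/\sqrt3$, have $t\leq a_0$ on the whole edge. All other vertices $u\neq z$ appear in the table below. They have $t<0.968$, so we may assume $a<0.968$.

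Put $N=\phi_a'(0.9975)$. For $t<0.968$, the ratios of $\phi_a(t)$, $\phi_a'(t)$ and $\phi_a''(t)$ to $N$ are non-increasing in $a\geq a_0$, because $(t-a)/(0.9975-a)<0.9$. We may therefore bound these ratios by their values at $a=a_0$.

Let $h_1=(1+3\sqrt5)/8$ and $h_2=(5+\sqrt5)/8$. Column I bounds the sum of $\phi_a''(t)(\varrho^2-t^2)/N$ over the row, for $s\leq0.1$. Column II bounds the sum of $(\phi_a(t(s))-\phi_a(t(0)))/N$ over the row, on the whole edge.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c|c}
shell and $\cos\beta$&number&$\varrho$&$t$ for $s\leq0.1$&I&II\\ \hline
$S_2$: $1$&1&$1$&$t\leq h_1$&$0.610$&$0$\\
$S_1$: $\sqrt5/3$&3&$0.967646$&$t\geq h_1$&$0.204$&$0.0021$\\
$S_1$: $1/3$&6&$0.934172$&$t\leq\varrho$&$0.059$&$0.0009$\\
$S_2$: $\sqrt5/3$;\ \ $S_3$: $\tau/\sqrt3$&$3+3$&$\leq0.96765$&$t\leq h_2$&$0.060$&$0$\\
$S_1$: negative&10&$\leq1$&$t\leq0.852$&$0.001$&$0.0007$\\ \hline
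total&&&&$0.934$&$0.0037$
\end{tabular}
\end{center}

The entries are obtained as follows. In column I, the function $(t-a_0)_+^9(\varrho^2-t^2)$ is largest at the stated endpoint in every row but the third. In the third row it is at most $2\varrho\cdot9^9\,10^{-10}(\varrho-a_0)^{10}$. In column II, $t(s)$ decreases in the first and fourth rows. For the second, third and fifth rows we use $3(\varrho-h_1)\phi_a'(\varrho)$, $6\phi_a(\varrho)$ and $10\phi_a(\tau^2/\sqrt8)$.

Since $\phi_a'$ is convex and increasing, for $s\leq0.1$ we have
$$
\phi_a(1)-\phi_a(\cos s)\geq(1-\cos s)\,\phi_a'\Big(\frac{1+\cos s}2\Big)\geq0.999N\frac{s^2}2.
$$
By column I, $\Sigma(s)-\Sigma(0)\leq0.934Ns^2/2$ in the same range. For $s\geq0.1$ we have $\phi_a(1)-\phi_a(\cos s)\geq0.0049N$, while column II gives $\Sigma(s)-\Sigma(0)\leq0.0037N$. In both ranges $V_a^*(x(s))\leq V_a^*(z)$.
\end{proof}

\section{Examples}\label{s9}

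To see the size of the improvement, take $f=\chi_{12}$ and any $H_4$-invariant weighted code. Theorem \ref{source} with $d=12$ confines the potential to the interval $[-1,4/3]$. Theorem \ref{main1} confines it to $[-5/16,1]$, and the $600$-cell attains both ends.

Next, let $C$ be the vertex set of a regular polytope, and consider
$$
\sum_{v\in C}|x-v|^\lambda,\qquad x\in\Sp^{n-1},
$$
for a real exponent $\lambda$. The $d$-th derivative of $f(t)=(2-2t)^{\lambda/2}$ has the sign of $\prod_{k=0}^{d-1}(2k-\lambda)$. So Theorem \ref{main2} applies to $f$ or to $-f$, whatever the value of $\lambda$. If the product is positive, the sum is smallest exactly at the facet centers and largest exactly at the vertices, where it is infinite for $\lambda<0$. If the product is negative, the two roles are exchanged. If it is zero, the sum is constant. This settles the question studied in \cite{St1,St2,NR}, on the circumscribed sphere, for all regular polytopes and all exponents.

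\appendix

\section{Proof of Lemma \ref{geg}}

We use Sonin's method; see \cite[Section 7.31]{Sz}. Let $j\geq20$ be even. The function $y(\theta)=\sin^{13}\theta\,R_j(\cos\theta)$ satisfies $y''+\Phi y=0$, where $\Phi=(j+1)^2-156/\sin^2\theta$. The quantity $\Phi y^2+y'^2$ has derivative $\Phi'y^2\geq0$ on $(0,\pi/2]$, and $y'(\pi/2)=0$. Hence, for $0\leq a\leq a_0$ with $\Phi(\arccos a)>0$,
\begin{equation}\label{sonin}
\max_{[0,a]}|R_j|\leq\frac{|R_j(0)|}{(1-a^2)^{13/2}}\left(\frac{(j+1)^2-156}{(j+1)^2-156/(1-a^2)}\right)^{1/2},
\end{equation}
where
$$
|R_j(0)|=\prod_{i=0}^{j/2-7}\frac{2i+1}{2i+27}.
$$

The right side of \eqref{sonin} is below $0.006$ for $j=20$, $a^2=0.42$, and for $j=24$, $a^2=0.6$. The recurrence
$$
(k+26)P_{k+1}^{(28)}(t)=(2k+26)\,tP_k^{(28)}(t)-kP_{k-1}^{(28)}(t)
$$
shows that at these two points $P_k^{(28)}>0$ for all $k\leq8$ and for all $k\leq12$, respectively. By the Sturm property of orthogonal polynomials, $R_{20}$ and $R_{24}$ are positive and increasing to the right of these points. The same recurrence gives
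$$
R_{20}(a_1)\approx0.07181,\qquad R_{20}(a_0)\approx0.10793,\qquad R_{24}(a_0)\approx0.01620.
$$
This proves the bounds on $R_{20}$ and $R_{24}$.

For $a=a_0$ we have $1-a^2=1/3$, and \eqref{sonin} yields
$$
\vartheta_{30}\leq2.42,\qquad\vartheta_{32}\leq1.07,\qquad\vartheta_{36}\leq0.31,\qquad\vartheta_{40}\leq0.1.
$$
For even $j\geq40$ the last factor in \eqref{sonin} decreases with $j$, and $m_j\leq(j/40)^2$. Also
$$
\frac{|R_{j+2}(0)|}{|R_j(0)|}=\frac{j-11}{j+15}\leq\Big(\frac j{j+2}\Big)^{12},
$$
because $\log\frac{j+15}{j-11}\geq\frac{26}{j+2}\geq\frac{24}j$. Since $(j+1)L_j\leq41L_{40}(j/40)^3$, we obtain $\vartheta_j\leq0.1\,(40/j)^7$. Only even $j$ occur, and $m_{38}=0$. Therefore
$$
\sum_{j\geq36}\vartheta_j\leq0.31+0.1\Big(1+\frac12\int_{40}^\infty(40/s)^7ds\Big)<0.75.\qquad\square
$$

\begin{thebibliography}{99}

\bibitem{B1} Borodachov, S. V., Min-max polarization for certain classes of sharp configurations on the sphere, Constr. Approx. (2023), doi:10.1007/s00365-023-09661-1.

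\bibitem{B2} Borodachov, S. V., Absolute minima of potentials of a certain class of spherical designs, arXiv:2212.04594.

\bibitem{B3} Borodachov, S. V., Absolute minima of potentials of certain regular spherical configurations, J. Approx. Theory {\bf 294}, art. 105930 (2023).

\bibitem{S} Borodachov, S. V., Boyvalenkov, P. G., Dragnev, P. D., Hardin, D. P., Saff, E. B., Stoyanova, M. M., Bounds on energy and potentials of discrete measures on the sphere, arXiv version of December 2024.

\bibitem{Pairs} Borodachov, S. V., Boyvalenkov, P. G., Dragnev, P. D., Hardin, D. P., Saff, E. B., Stoyanova, M. M., Universal polar dual pairs of spherical codes found in $E_8$ and the Leech lattice, arXiv:2512.25037.

\bibitem{JMAA} Boyvalenkov, P., Dragnev, P., Hardin, D., Saff, E., Stoyanova, M., On polarization of spherical codes and designs, J. Math. Anal. Appl. {\bf 524}, art. 127065 (2023).

\bibitem{RMI} Boyvalenkov, P., Dragnev, P., Hardin, D., Saff, E., Stoyanova, M., Universal minima of discrete potentials for sharp spherical codes, Rev. Mat. Iberoam. {\bf 41}, 603--650 (2025).

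\bibitem{Cox} Coxeter, H. S. M., Regular Polytopes, 3rd ed., Dover, New York, 1973.

\bibitem{E} Eaton, M. L., A note on symmetric Bernoulli random variables, Ann. Math. Statist. {\bf 41}, 1223--1226 (1970).

\bibitem{H} Humphreys, J. E., Reflection Groups and Coxeter Groups, Cambridge University Press, 1990.

\bibitem{KS} Karlin, S., Studden, W. J., Tchebycheff Systems: With Applications in Analysis and Statistics, Interscience, New York, 1966.

\bibitem{NR} Nikolov, N., Rafailov, R., On extremums of sums of powered distances to a finite set of points, Geom. Dedicata {\bf 167}, 69--89 (2013).

\bibitem{St1} Stolarsky, K., The sum of the distances to certain pointsets on the unit circle, Pacific J. Math. {\bf 59}, 241--251 (1975).

\bibitem{St2} Stolarsky, K., The sum of the distances to $N$ points on a sphere, Pacific J. Math. {\bf 57}, 563--573 (1975).

\bibitem{Sz} Szeg\H{o}, G., Orthogonal Polynomials, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

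\end{thebibliography}
\end{document}
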